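# A Short Derivation of the Hamming Errors of Representative Variable Selection Methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ke and Wang (2022) derived the Hamming error rates and phase diagrams of Lasso, Elastic net, SCAD, thresholded Lasso, forward selection and forward backward selection, for rare and weak signals and a block-wise diagonal design. We give a short, self-contained proof of their main theorem and of the phase curves. We count wrong blocks instead of wrong coordinates. Each exponent is then determined by three inscribed radii, most of which are minima of affine functions. The proof also shows that the printed formulas need two corrections, one for SCAD and one for the entry rule of forward selection. We give a counterexample and the correct exponent in both cases.

## 1 Introduction

Variable selection asks for the support of $\beta$ in the linear model
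$$y=X\beta+z,\qquad X=[x_1,\dots,x_p],\qquad z\sim\mathcal N(0,I_n).\tag{1}$$
When signals are weak, methods are compared by the Hamming error $H$, the number of false positives plus false negatives. We use the rare and weak signal model (Donoho and Jin, 2004). For constants $\vartheta\in(0,1)$ and $r>0$, the $\beta_j$ are iid with
$$\mathbb P\big(\beta_j=\sqrt{2r\log p}\big)=p^{-\vartheta}=1-\mathbb P(\beta_j=0).\tag{2}$$
The Gram matrix is block-wise diagonal:
$$X'X=\mathrm{diag}\left(\begin{bmatrix}1&\sigma\rho\\ \sigma\rho&1\end{bmatrix},\dots,\begin{bmatrix}1&\sigma\rho\\ \sigma\rho&1\end{bmatrix}\right),\qquad 0\le\rho<1,\quad\sigma\in\{\pm1\},\tag{3}$$
with a final $1\times1$ block equal to $1$ if $p$ is odd. Thus $\rho$ is the size of the correlation and $\sigma$ is its sign.

Genovese et al. (2012) studied Hamming errors of Lasso and marginal regression. Ji and Jin (2012) and Jin et al. (2014) showed that Lasso is not optimal for tridiagonal and block-wise designs. Ke et al. (2024) expressed error rates through distances to a rejection region in the plane. Building on this, Ke and Wang (2022), henceforth KW, treated six methods and marginal regression under (1)–(3). Their proof traces a solution path, computes four piecewise distances, and optimizes the tuning through a long case analysis. We know of no other proof.

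We keep the geometric viewpoint of these papers and their reduction to one block. We also use the fact that Lasso selects a given sign pattern on a polyhedron (e.g., Lee et al., 2016). KW count errors by blocks in their minimax theorem. Our simplification comes from doing so for each individual method. No lemma of KW is used.

## 2 A preview of main results and some discussions

Write $L_p$ for a factor $p^{o(1)}$. If $\mathbb E[H]=L_pp^{1-h}$, the upper and lower phase curves are
$$U(\vartheta)=\inf\{r:h>1\text{ for some tuning}\},\qquad L(\vartheta)=\inf\{r:h>\vartheta\text{ for some tuning}\}.$$

A block with a wrong support contributes one or two errors. So $\mathbb E[H]$ has the order of $p$ times the probability that a block is wrong. We therefore need only the largest disc, centered at the mean of the block, on which the whole support is correct. The relevant set is often a convex polygon, and then the radius is the smallest distance to an edge line. The condition $h>1$ becomes a system of linear inequalities, from which the tuning parameters can be eliminated.

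For Lasso, Elastic net, marginal regression and thresholded Lasso, we recover the phase curves of KW as printed. The other methods need comment.

**Discussion of SCAD.** Theorem 3 of KW states one phase curve for all $2<a<2/(1-\rho)$. We prove that this curve is correct at the endpoint $a=2/(1-\rho)$, and we show that it can fail inside the interval. We give the exponent of the global minimizer for every $a>2$. It is in closed form when the objective is convex. Otherwise it is expressed by one-dimensional infima of explicit functions.

**Discussion of the two iterative algorithms.** Classical forward selection adds the variable that most reduces the residual sum of squares. This procedure acts block by block, and its blockwise rule is the one KW analyze. We prove their Theorems 5 and 6 for it. Their written definition instead chooses the variable most correlated with the residual, as in orthogonal matching pursuit (see Soussen et al., 2013, for the distinction). That version does not act block by block, and its phase curve differs. We obtain its exponent too, so Theorem 1 holds under either reading.

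## 3 Main Results

All thresholds $\lambda,t,v$ are fixed and are measured in units of $\sqrt{2\log p}$. Put
$$s=\sqrt r,\quad A=\sqrt{1-\vartheta},\quad D=\sqrt{1-2\vartheta},\quad\kappa=\sqrt{1-\rho^2},\quad c=\sqrt{\tfrac{1-\rho}{1+\rho}}.$$
Note that $c\kappa=1-\rho$ and $\kappa/c=1+\rho$. *When $\vartheta>1/2$, every term or condition containing $D$ is omitted.*

If $\rho=0$, each method thresholds $|x_j'y|$ at some level $\theta$. Lemma A.1 then gives $h=\min\{\theta^2,\vartheta+(s-\theta)_+^2\}$, so $\sqrt U=1+A$ and $L=\vartheta$. We assume $\rho>0$ from now on.

**Theorem 1.** *Under (1)–(3), for Lasso, Elastic net, marginal regression, SCAD, thresholded Lasso, forward selection and forward backward selection, with any fixed tuning,*
$$\mathbb E[H]=L_pp^{1-h},\qquad h=\min\{d_0^2,\ \vartheta+d_1^2,\ 2\vartheta+d_2^2\},\tag{4}$$
*where $d_0,d_1,d_2$ are given in Theorems 2–6. For each method, $L(\vartheta)=\vartheta$.*

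Some radii involve the Euclidean distance from $(x,w)$ to the wedge $\{(x',w'):w'\le\min(0,-kx')\}$, where $k>0$. This distance is
$$\Psi_k(x,w)=\max_{0\le\zeta\le k}\frac{(w+\zeta x)_+}{\sqrt{1+\zeta^2}}=\begin{cases}w_+,&x\le0,\\ \sqrt{x^2+w^2},&0\le x\le kw,\\ (w+kx)_+/\sqrt{1+k^2},&x\ge\max(0,kw).\end{cases}\tag{5}$$
It is convex and nondecreasing in $x$, and it lies between $w_+$ and $\sqrt{x^2+w^2}$.

### 3.1 Elastic net and Lasso

Elastic net minimizes $\|y-Xb\|_2^2/2+\lambda\|b\|_1+\mu\|b\|_2^2/2$. Let $\eta=\rho/(1+\mu)$ and $\nu=\sqrt{1+\eta^2-2\rho\eta}$. Lasso is the case $\eta=\rho$. Marginal regression, which selects $j$ if $|x_j'y|>\lambda$, is the case $\eta=0$.

**Theorem 2 (Elastic net).** *For $0\le\eta\le\rho$,*
$$d_0=\lambda,\quad d_1=\min\Big\{s-\lambda,\frac{(1-\eta)\lambda-(\rho-\eta)s}{\nu}\Big\}_+,\quad d_2=\frac{1-\sigma\eta}{\nu}\big[(1+\sigma\rho)s-\lambda\big]_+.$$
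*With $\mu$ fixed, $\sqrt U$ is the maximum of the first two terms below if $\sigma=1$, and of all four if $\sigma=-1$:*
$$1+A,\qquad\frac{(1-\eta+\nu)A}{1-\rho},\qquad\frac{1+\nu D/(1+\eta)}{1-\rho},\qquad\frac{\nu\big(A+\frac{1-\eta}{1+\eta}D\big)}{(1-2\rho+\rho\eta)_+}.$$

### 3.2 Smoothly clipped absolute deviation penalty (SCAD)

For $a>2$, let $q$ be the even function with $q(0)=0$ and $q'(b)=\min\{\lambda,(a\lambda-b)_+/(a-1)\}$ for $b>0$. SCAD is a global minimizer of $\|y-Xb\|_2^2/2+\sum_jq(b_j)$.

Let $\psi(x)=\min_b\{(x-b)^2/2+q(b)\}$. By the univariate rule of Fan and Li (2001), the minimizer is nonzero exactly when $|x|>\lambda$, and $\psi$ is even with
$$\psi(0)=0,\qquad\psi'(x)=\min\{x,\ \lambda,\ (a\lambda-x)_+/(a-2)\}\quad(x\ge0).$$
Define
$$g(x)=\inf_{b>0}\frac{\psi(x-\rho b)-\psi(x)+\kappa^2b^2/2+q(b)}{\kappa b},\qquad k=\frac{\rho}{\kappa(a-2)},\qquad\Phi(s,\lambda)=\Psi_k(s-2\lambda,c\lambda).$$

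**Theorem 3 (SCAD).**

*(a) For every $a>2$, we have $d_0=\lambda$ and*
$$d_1^2=\min\Big\{(s-\lambda)_+^2,\ \inf_x\big[(x-s)^2+\min\{g(x),g(-x)\}^2\big]\Big\},$$
$$d_2^2=\inf_x\big[(x-(1+\sigma\rho)s)^2+(\kappa s-g(\sigma x))_+^2\big].$$
*With $a$ fixed, $\sqrt U=\inf_s s\max\{1,A/d_1,D/d_2\}$. Here the radii are evaluated at $\lambda=1$, and $s$ ranges over values for which the radii that appear are positive.*

*(b) If $a\ge(2-\rho)/(1-\rho)$, then $d_1=\min\{s-\lambda,\ \lambda/\kappa,\ \Phi(s,\lambda)\}_+$ and*
$$d_2=\begin{cases}\min\{\kappa s-c\lambda,\ \Psi_k(a\lambda-(1+\rho)s,\ \kappa s-\lambda/\kappa)\}_+,&\sigma=1,\\ \min\{\kappa s-\lambda/\kappa,\ \Psi_k((1-\rho)s-2\lambda,\ \kappa s-\lambda/c)\}_+,&\sigma=-1.\end{cases}$$
*If $\vartheta>1/2$, then $\sqrt U=\max\{1+A,A+A/c\}$. If $\vartheta\le1/2$ and $\sigma=-1$, then*
$$\sqrt U=\max\Big\{1+A,\ A+\frac Ac,\ \frac{1+cD}{1-\rho},\ s_*\Big\},\tag{6}$$
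*where $s_*=\inf\{s>0:\max[\Phi(s,1),\Phi(s,(1-\rho)s-cD)]>A\}$.*

*(c) Let $a=2/(1-\rho)$ and $\vartheta\le1/2$. If $\sigma=1$, then $\sqrt U=\max\{1+A,A+A/c,s_3\}$, where*
$$s_3=\frac{(3+\rho)A}{2\kappa^2c}+\frac12\sqrt{\frac{2D^2}{1+\rho}-\frac{A^2}{(1-\rho)^2}}$$
*is omitted when not real. If $\sigma=-1$, then (6) holds with $s_*$ replaced by the following number, in which $\gamma=(1-2\rho)/(1-\rho)$:*
$$s_5=\begin{cases}\dfrac{A}{c(1-\rho)}+\dfrac D\kappa,&\dfrac DA\le(1+\rho)\gamma,\\[2mm] A\sqrt{\dfrac{5+3\rho}{1-\rho}},&\dfrac DA\ge\dfrac{3-4\rho-3\rho^2}{1-\rho}\sqrt{\dfrac{1+\rho}{5+3\rho}},\\[2mm] \dfrac D\kappa+\dfrac{\gamma D/\kappa+\sqrt{(\gamma^2+c^2)A^2-D^2/(1+\rho)^2}}{(1-\rho)(\gamma^2+c^2)},&\text{otherwise.}\end{cases}$$

The numbers $s_3^2$ and $s_5^2$ are $h_3$ and $h_5$ in Theorem 3 of KW.

To see that their formula fails at a smaller $a$, take $\rho=1/2$, $\sigma=-1$, $a=7/2$ and $\vartheta=1/4$. The objective is strictly convex. The first three terms in (6) are below $3$, and $\Phi(3,1)=5/\sqrt{31}>A$. Hence $U\le9$, whereas the printed value is $39/4$.

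The cause is that a variable can leave the SCAD path, which their path lemma does not allow for. Take $a=7/2$, correlation $1/2$ and marginal statistics $(3.5,2.7)$. The second variable is selected at $\lambda=1.8$ but not at $\lambda=1$.

### 3.3 Thresholded Lasso

This method keeps the Lasso coefficients that exceed $t\ge0$ in absolute value. Put $t_0=t+\lambda$ and $t_\pm=t+\lambda/(1\pm\rho)$.

**Theorem 4 (Thresholded Lasso).** *The radii are*
$$d_0=\min\{t_0,\kappa t_-\},\qquad d_1=\min\{s-t_0,\ \kappa(s-t_+),\ \kappa t_+\}_+,\qquad d_2=\kappa(s-t_\sigma)_+.$$
*Also, $\sqrt U$ is the maximum of the first two terms below if $\sigma=1$, and of all three if $\sigma=-1$:*
$$1+A,\qquad\frac{2A}{\kappa},\qquad1+\frac{(1+\rho)A+(1-\rho)D}{2\kappa}.$$

### 3.4 Forward selection and forward backward selection

Let $P^\perp$ project away from the selected columns. The *gain* of an unselected variable is $|x_j'P^\perp y|/\|P^\perp x_j\|_2$. Forward selection adds the variable of largest gain as long as that gain exceeds $t$. Forward backward selection then keeps the least-squares coefficients that exceed $v$ in absolute value.

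For $t\le u\le t/\kappa$ and $v\ge0$, let $\bar u=\max(u,\kappa v)$ and
$$e=\min\{\sqrt{x^2+w^2}:x\ge t,\ w\ge u,\ \kappa x+\rho w\ge\kappa v\}.$$
Define
$$\begin{aligned}d_0&=\min\{\max(t,v),\ e\},\\ d_1&=\min\Big\{s-\max(t,v),\ s\sqrt{\tfrac{1-\rho}2},\ \bar u,\ \Psi_{\kappa/\rho}\big(s-v-\tfrac{\rho u}\kappa,\,u\big)\Big\}_+,\\ d_2&=\min\Big\{\kappa s-\bar u,\ \sqrt{\tfrac2{1+\sigma\rho}}\,\big((1+\sigma\rho)s-t\big)\Big\}_+.\end{aligned}\tag{7}$$

**Theorem 5 (Forward selection).** *The radii are (7) with $u=t$ and $v=0$. Also, $\sqrt U$ is the maximum of the first three terms below if $\sigma=1$, and of all four if $\sigma=-1$:*
$$1+A,\qquad A\sqrt{\frac2{1-\rho}},\qquad\frac{1+D}\kappa,\qquad\frac1{1-\rho}+\frac D{\sqrt{2(1-\rho)}}.$$

**Theorem 6 (Forward backward selection).** *The radii are (7) with $u=t$. If $\sigma=1$ or $\vartheta>1/2$, then*
$$\sqrt U=\max\Big\{1+A,\ A\sqrt{\tfrac2{1-\rho}},\ \tfrac{A+D}\kappa\Big\}.$$
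*If $\sigma=-1$, put $v_*=\max\{1,A/\kappa\}$ and $t_*=\max\{1/\sqrt2,\ v_*/(1+\rho/\kappa)\}$. Then*
$$\sqrt U\le\max\Big\{v_*+A,\ A\sqrt{\tfrac2{1-\rho}},\ v_*+\tfrac D\kappa,\ \tfrac{t_*}{1-\rho}+\tfrac D{\sqrt{2(1-\rho)}}\Big\}.\tag{8}$$

Now consider the version written in KW. It picks the variable that maximizes $|x_j'P^\perp y|$, and it stops if that variable's gain is at most $t$. Let $h(u)$ be the exponent (4) computed from (7). With $s'=(1+\sigma\rho)s$, put
$$J(\ell)=\min\Big\{\ell^2,\ \vartheta+(s-\ell)^2,\ 2\vartheta+\max\Big[\ell-s',\sqrt{\tfrac2{1+\sigma\rho}}(s'-\ell)\Big]^2\Big\},$$
and let $\ell_0=\sup\{\ell\in[0,t]:J(\ell)<1\}$.

**Proposition 1.** *For this version, with any $v\ge0$, we have $\mathbb E[H]=L_pp^{1-\tilde h}$ and $L(\vartheta)=\vartheta$, where*
$$\tilde h=\min_{\ell_0\le\ell\le t}\big\{(J(\ell)-1)_++h(\max\{t,\ell/\kappa\})\big\}.$$
*If $v=0$ and $\vartheta\le1/2$, its upper curve satisfies $\sqrt U\ge1/\kappa^2+D/\kappa$.*

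At $\rho=4/5$, $\sigma=1$ and $\vartheta=1/2$, this gives $U\ge625/81$, whereas the formula in Theorem 5 gives $U=5$. So the choice of entry rule matters.

## 4 Conclusion

For each method, the Hamming exponent under (1)–(3) is determined by three inscribed discs. This proves the main theorem of KW and their phase curves, with the two corrections above. In the SCAD cases not covered by Theorem 3(b)–(c), we leave $U$ as the infimum in part (a). For the version in Proposition 1, we give the exponent but no closed form for $U$. We do not treat false positives and false negatives separately, and we do not revisit the minimax theorem of KW on random designs.

## A The common proof idea and the proof of Theorem 1

Fix a block and call its variables 1 and 2. Multiply the second column and its coefficient by $\sigma$. This changes no selection, and it turns the Gram block into $B=\begin{bmatrix}1&\rho\\ \rho&1\end{bmatrix}$.

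Let $\xi=(x_1'y,x_2'y)'/\sqrt{2\log p}$. Given $\beta$, it has law $\mathcal N(m,B/(2\log p))$. For the true supports $\emptyset$, $\{1\}$ and $\{1,2\}$, the means are
$$m_0=0,\qquad m_1=s(1,\rho),\qquad m_2=(1+\sigma\rho)s(1,\sigma).$$
We measure distances by $\|\xi\|^2=\xi'B^{-1}\xi$. The line $\alpha'\xi=\alpha_0$ is then at distance $|\alpha'm-\alpha_0|/\sqrt{\alpha'B\alpha}$ from $m$. The isometry $\iota(\xi)=\sigma(\xi_2,\xi_1)$ exchanges the two variables and fixes $m_2$. It reduces the support $\{2\}$ to $\{1\}$.

Put $w_1=(\xi_1-\rho\xi_2)/\kappa$ and $w_2=(\xi_2-\rho\xi_1)/\kappa$. Both $(\xi_1,w_2)$ and $(\xi_2,w_1)$ are orthonormal coordinate systems. We write $(x,w)=(\xi_1,w_2)$. In these coordinates,
$$m_1=(s,0),\qquad m_2=((1+\sigma\rho)s,\ \sigma\kappa s),\qquad w_1=\kappa x-\rho w.$$

**Lemma A.1.** *Suppose a method selects in each block by a Borel rule in $\xi$ that does not depend on $p$ and is symmetric under $\iota$ up to a null set. Let the cells $C_0,C_1,C_2$ be the sets where it selects $\emptyset,\{1\},\{1,2\}$. Let $d_i<\infty$ be the radius of the largest disc centered at $m_i$ that lies in $C_i$ up to a null set. Then the blocks of size two contribute $L_pp^{1-h}$ to $\mathbb E[H]$, with $h$ as in (4).*

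*Proof.* Since $2\log(p)\|\xi-m_i\|^2$ is $\chi^2_2$,
$$\mathbb P(\xi\notin C_i)\le\mathbb P(\|\xi-m_i\|\ge d_i)=p^{-d_i^2}.$$
For $\varepsilon>0$, the complement of $C_i$ meets the disc of radius $d_i+\varepsilon$ in a set of positive area. On that set the density of $\xi$ is at least $(\pi\kappa)^{-1}\log(p)\,p^{-(d_i+\varepsilon)^2}$. Hence $\mathbb P(\xi\notin C_i)=L_pp^{-d_i^2}$.

A block has $i$ signals with probability of order $p^{-i\vartheta}$. A wrong block contributes one or two errors. Summing over blocks gives the claim. ∎

*Proof of Theorem 1.* The penalized objectives are sums over blocks, and Appendix E shows that forward selection also acts block by block. Appendices B–E compute the radii. So (4) follows from Lemma A.1 when $p$ is even.

Let $\theta$ be the method's threshold for an isolated variable, namely $\lambda$, $t_0$ or $\max(t,v)$. All the formulas satisfy $d_0\le\theta$ and $d_1\le(s-\theta)_+$. For odd $p$, the last variable therefore contributes $O(p^{-h})$, which is negligible.

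Finally, $h>\vartheta$ means $d_0^2>\vartheta$ and $d_1>0$, which forces $s>\theta>\sqrt\vartheta$. Conversely, suppose $s>\sqrt\vartheta$. Set any post-selection threshold to zero and take $\theta$ just below $s$. Then $d_0=\theta$ and $d_1>0$; for SCAD this uses the positive lower bound on $g$ in Appendix C. Thus $L(\vartheta)=\vartheta$. ∎

We use two consequences throughout. First, by (4),
$$h>1\iff d_0>1,\quad d_1>A,\quad d_2>D.\tag{9}$$

Second, we often split a cell according to the signs of the selected coefficients. In each such case, different pieces are separated by a central strip outside the cell, and $m_i$ is on the side of the true signs. So only the piece with the true signs matters. If that piece is a convex polygon, $d_i$ is the positive part of the smallest signed distance from $m_i$ to its edge lines.

## B Proof of Theorem 2 (Elastic net)

**Part 1: The cells and their radii.** Multiply the solution by $1+\mu$ and call it $b$. The optimality conditions are
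$$\xi_1\in b_1+\eta b_2+\lambda\,\partial|b_1|,\qquad\xi_2\in b_2+\eta b_1+\lambda\,\partial|b_2|.$$
For $\eta=0$ they describe marginal regression. The sign patterns $(0,0)$, $(+,0)$ and $(+,\sigma)$ occur, respectively, on
$$\{\|\xi\|_\infty\le\lambda\},\qquad\{\xi_1>\lambda,\ |\xi_2-\eta(\xi_1-\lambda)|\le\lambda\},$$
$$\{\xi_1-\eta\xi_2>(1-\sigma\eta)\lambda,\ \ \sigma(\xi_2-\eta\xi_1)>(1-\sigma\eta)\lambda\}.$$
These sets are convex polygons. The distances from $m_0,m_1,m_2$ to their edge lines give the stated radii.

**Part 2: The phase diagram.** Suppose $\sigma=1$ and $d_1>0$. Using $\nu\le1+\eta$,
$$\begin{aligned}\nu d_2&\ge(1-\rho\eta)s-(1-\eta)\lambda\\&=(1-\eta^2)(s-\lambda)+\eta[(1-\eta)\lambda-(\rho-\eta)s]\ \ge\ (1-\eta^2+\eta\nu)d_1\ \ge\ \nu d_1.\end{aligned}$$
So the condition on $d_2$ matters only for $\sigma=-1$. Now (9) reads
$$\max\Big\{1,\ \frac{(\rho-\eta)s+\nu A}{1-\eta}\Big\}<\lambda<\min\Big\{s-A,\ (1-\rho)s-\frac{\nu D}{1+\eta}\Big\},$$
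with the last entry absent if $\sigma=1$. Such a $\lambda$ exists exactly when each lower bound is below each upper bound. These four comparisons give the four terms of the theorem. ∎

## C Proof of Theorem 3 (SCAD)

**Part 1: The cells and their radii.** Up to a constant, the block objective is
$$\tfrac12(x-b_1-\rho b_2)^2+\tfrac12(w-\kappa b_2)^2+q(b_1)+q(b_2).$$
Minimizing over $b_1$ leaves $\psi(x-\rho b_2)+(w-\kappa b_2)^2/2+q(b_2)$. Thus $b_2=0$ is optimal exactly when
$$-g(-x)\le w\le g(x).\tag{10}$$
It is the unique optimum when both inequalities are strict. In that case $b_1\ne0$ exactly when $|x|>\lambda$. Since $\psi'$ is Lipschitz, so is $g$, and ties form a null set.

Subadditivity of $q$ gives $\psi(x)\le\psi(x-\rho b)+q(\rho b)$. Treating $b\le\lambda$ and $b\ge\lambda$ separately, we get $g\ge\lambda\min(c,\kappa/2)>0$. The formula for $d_1$ now follows from (10). The complement of $C_2$ is the union of the set (10) and its image under $\iota$, which gives $d_2$.

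Clearly $d_0\le\lambda$. For the reverse inequality, let $N^2=b'Bb$. Then $q(b_1)+q(b_2)\ge\lambda N-N^2/2$. Indeed, the left side equals $\lambda\|b\|_1\ge\lambda N$ if $\|b\|_\infty\le\lambda$, and it is at least $\lambda^2$ otherwise. Since $\xi'b\le\|\xi\|N$, zero is the unique minimizer when $\|\xi\|<\lambda$.

The radii are homogeneous of degree one in $(s,\lambda)$. So (9) gives the formula for $U$, which proves (a).

**Part 2: The convex range.** Let $a\ge(2-\rho)/(1-\rho)$, so that $k\le c$. The function $q(b)+b^2/(2(a-1))$ is convex, and the smallest eigenvalue of $B$ is $1-\rho\ge1/(a-1)$. So the objective is convex, and it stays convex after minimizing over $b_1$. The infimum defining $g$ is therefore the limit as $b\downarrow0$:
$$g(x)=(\lambda-\rho\psi'(x))/\kappa\ \in[c\lambda,\lambda/c].$$
For $x\ge\lambda$, this says
$$\begin{aligned}g(x)&=\min\{\lambda/\kappa,\ c\lambda+k(x-2\lambda)_+\}=\max\{c\lambda,\ \lambda/\kappa-k(a\lambda-x)_+\},\\ g(-x)&=\max\{\lambda/\kappa,\ \lambda/c-k(x-2\lambda)_+\}\ \ge\ g(x).\end{aligned}$$
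So over $x\ge\lambda$, each of $\{w\ge g(x)\}$, $\{w\le g(x)\}$ and $\{w\le g(-x)\}$ is the union of a half-plane and a wedge. The radii in (b) are the distances to these sets. It remains to check that the part $x<\lambda$ changes nothing.

- For $d_1$, it is covered by the term $s-\lambda$.
- For $d_2$ with $\sigma=1$, the half-plane and wedge lie in $\{w\le g(x)\}$. Any further point has $x<\lambda$, so its distance is at least $(1+\rho)s-\lambda=(\kappa s-c\lambda)/c$.
- For $d_2$ with $\sigma=-1$, reflect $w$. The half-plane and wedge together contain $\{w\le g(-x)\}$. If $(1-\rho)s>\lambda$, their nearest points have $x\ge\lambda$. Otherwise $m_2$ satisfies (10), and both $d_2$ and the formula vanish.

**Part 3: The phase diagram in the convex range.** The first two conditions in (9) are
$$1<\lambda<s-A,\qquad\Phi(s,\lambda)>A.\tag{11}$$
By (5),
$$c\lambda\le\Phi(s,\lambda)\le c\max(\lambda,s-\lambda).\tag{12}$$
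Under (11) the right side is below $c(s-A)$. So (11) forces $s>\lambda_*+A$, where $\lambda_*=\max(1,A/c)$. Conversely, if $s>\lambda_*+A$, any $\lambda$ just above $\lambda_*$ satisfies (11). This settles $\vartheta>1/2$.

Let $\vartheta\le1/2$ and $\sigma=-1$, and take $\lambda>1$. Then $d_2\ge(\kappa s-\lambda/c)_+$, with equality if $(1-\rho)s\le2\lambda$. In the other case, $\kappa s-\lambda/c>\lambda/c>D$. Hence
$$d_2>D\iff\lambda<\Lambda(s):=(1-\rho)s-cD.$$
So $s$ must exceed the first three terms of (6). Suppose it does. If $\Lambda(s)\le s-A$, convexity of $\Phi$ in $\lambda$ shows that a suitable $\lambda$ exists exactly when
$$\max\{\Phi(s,1),\Phi(s,\Lambda(s))\}>A.$$
If $\Lambda(s)>s-A$, both statements are true, by (12) and $c(s-A)>A$.

Both $\Phi(s,1)$ and $\Phi(s,\Lambda(s))$ are nondecreasing in $s$. For the latter, the numerators in (5) have slope $(1-\rho)(c-\zeta)+\rho\zeta>0$. This proves (b).

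**Part 4: The endpoint $a=2/(1-\rho)$.** Here $k=c/2$, so (5) shows that $\Phi$ is nondecreasing in $\lambda$.

*Negative correlation.* We may drop $\Phi(s,1)$, and it remains to solve $\Phi(s,\Lambda)=A$ with $\Lambda=\Lambda(s)$. Since $s-2\Lambda=D/\kappa-\gamma\Lambda$, the three branches of (5) give
$$c\Lambda=A,\qquad(D/\kappa-\gamma\Lambda)^2+c^2\Lambda^2=A^2,\qquad cs=A\sqrt{4+c^2}.$$
The first solution applies when it satisfies $s\le2\Lambda$. The third applies when it satisfies $2s\ge(4+c^2)\Lambda$. These are the two conditions in the definition of $s_5$. Otherwise the second equation applies, and monotonicity selects its larger root.

*Positive correlation.* Under (11), the entry $\kappa s-c\lambda$ of $d_2$ exceeds $A$. If $s\ge2\lambda$, it is at least $c(s-\lambda)$, and (12) applies. If $s<2\lambda$, then $c\lambda>A$, and
$$\kappa s-c\lambda>\kappa A+\rho c\lambda>(\kappa+\rho)A\ge A.\tag{13}$$
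The other entry of $d_2$ is
$$\Xi(s,\lambda)=\max_{0\le\zeta\le c/2}\frac{[(1+\rho)(c-\zeta)s-(1/\kappa-a\zeta)\lambda]_+}{\sqrt{1+\zeta^2}}\ \ge\ \max\Big\{\kappa s-\frac\lambda\kappa,\ \frac{\kappa s}{\sqrt{4+c^2}}\Big\}.\tag{14}$$
It increases in $s$ and is nonincreasing in $\lambda$. So $\Xi>D$ means $s>\Gamma(\lambda)$, for a continuous nondecreasing function $\Gamma$. The number $s_3$ is the larger root of
$$(a\lambda-(1+\rho)s)^2+(\kappa s-\lambda/\kappa)^2=D^2\quad\text{at }\lambda=A/c.$$
Since $\Psi_k$ is at most the Euclidean norm, $s_3\le\Gamma(A/c)$ whenever $s_3$ is real.

Suppose $A\le c$. Then $\rho\le1/3$, because $A\ge1/\sqrt2$. Also $D\le A^2\le cA$. Therefore
$$\kappa(1+A)-1/\kappa-D\ge\rho[(1-\rho)A-\rho]/\kappa\ge0.$$
So $\Gamma(A/c)\le\Gamma(1)\le1+A$, and $\sqrt U=1+A$, as claimed.

Suppose $A>c$, so that $\lambda_*=A/c$. We have $\Xi(2\lambda_*,\lambda_*)\ge A$, by the first bound in (14) if $\rho\le1/2$ and by the second otherwise. Hence $\Gamma(\lambda_*)\le2\lambda_*$. If (11) holds with $\lambda\le\lambda_*$, then $\Phi(s,\lambda_*)>c\lambda_*$, which forces $s>2\lambda_*$. If $\lambda>\lambda_*$, we need $s>\Gamma(\lambda)\ge\Gamma(\lambda_*)$. Letting $\lambda\downarrow\lambda_*$ shows that these bounds are sharp:
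$$\sqrt U=\max\{(1+c)\lambda_*,\ \Gamma(\lambda_*)\}.$$

It remains to show that $s=\Gamma(\lambda_*)$ equals $s_3$ whenever it exceeds $(1+c)\lambda_*$. For this we exclude the first and third branches of (5). The first requires $s\ge2\lambda_*/\kappa^2$, which is impossible. In the third, the equation $\Xi=D$ and the branch condition give
$$\frac s{\lambda_*}\le\min\Big\{\frac{\sqrt{4+c^2}}{1+\rho},\ \frac{5+3\rho}{\kappa^2(3+\rho)}\Big\}.$$
Since $1+\rho=2/(1+c^2)$, the first entry is at most $1+c$ exactly when $5c+6c^3+c^5\le8$. This holds for $c\le0.83$. If $c>0.83$, then $\rho<0.19$. The second entry increases in $\rho$, so it is then below $1.82<1+c$. Thus the middle branch applies, and $s=s_3$. ∎

## D Proof of Theorem 4 (Thresholded Lasso)

**Part 1: The cells and their radii.** Let $b$ be the Lasso solution. After minimizing over $b_2$, the objective is strictly convex in $b_1$. So $b_1>t$ exactly when its right derivative at $t$ is negative, that is,
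$$\xi_1>t+\lambda+\rho S(\xi_2-\rho t),\qquad S(x)=\min\{x+\lambda,\max(0,x-\lambda)\}.$$
Equivalently,
$$b_1>t\iff w_1>\kappa t_-\quad\text{or}\quad(\xi_1>t_0\text{ and }w_1>\kappa t_+).\tag{15}$$
The same statement holds after changing all signs or exchanging the variables. The point $t_0(1,\rho)$ has norm $t_0$ and satisfies $w_1>\kappa t_+$. This gives $d_0$.

If $s\le t_0$, then $d_1=0$, because $b=((s-\lambda)_+,0)$ at $m_1$. Let $s>t_0$. By (15), $C_1$ contains the polygon
$$\{\xi_1>t_0,\ w_1>\kappa t_+,\ |w_2|\le\kappa t_+\}.$$
So $d_1$ is at least the stated value. For equality, project $m_1$ onto the lines $\xi_1=t_0$, $w_1=\kappa t_+$ and $w_2=\kappa t_+$. Just beyond the first two projections, variable 1 is dropped. At the third, $\xi_2=\rho s+\kappa^2t_+>t_0$, so variable 2 is selected just beyond it.

Finally, the optimality conditions give
$$\{b_1>t,\ \sigma b_2>t\}=\{w_1>\kappa t_\sigma,\ \sigma w_2>\kappa t_\sigma\}.$$
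At $m_2$ we have $w_1=\sigma w_2=\kappa s$, which gives $d_2$.

**Part 2: The phase diagram.** Condition (9) reads
$$1<t_0<s-A,\qquad\frac A\kappa<t_+<s-\frac A\kappa,\qquad\frac1\kappa<t_-<s-\frac D\kappa,\tag{16}$$
where the last upper bound is present only for $\sigma=-1$. Since
$$t_0=\tfrac{1+\rho}2t_++\tfrac{1-\rho}2t_-,$$
it is necessary that $s$ exceed the stated terms.

Conversely, suppose it does. Move $(t_+,t_-)$ along the segment from $(A/\kappa,1/\kappa)$ to $(s-A/\kappa,s-D/\kappa)$. If $t_-$ has no upper bound, replace the last coordinate by a large number. Both coordinates increase, because $2A\ge1+D$. Every interior point satisfies the bounds on $t_\pm$, and it has $t_->t_+$, so $\lambda>0$.

At the end of the segment, $t_0>1$. At the start, $t_0=(A/c+c)/2$. Using $\kappa=2c/(1+c^2)$, we find there that
$$A+t_0=\frac c2(1+A)+\Big(1-\frac c2\Big)\frac{2A}\kappa-\frac{A(1-c)^3}{2c}<s.$$
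So some interior point satisfies all of (16).

If this point has $t<0$, replace $(\lambda,t)$ by $(t_0,0)$. This keeps $t_0$, raises $t_+$ and lowers $t_-$. For the new values, $\kappa t_-=t_0/c>1$ and $ct_0=\kappa t_+>A$. The calculation (13) then gives $\kappa(s-t_+)>A$. Thus (16) still holds. ∎

## E Proofs of Theorems 5 and 6 and Proposition 1 (Forward and forward backward selection)

**Part 1: The cells and their radii.** Call the variable with the larger $|\xi_j|$ the *leader* of its block, and the other the *follower*. The leader's gain is $|\xi_j|$. Once the leader has entered, the follower's gain is its $|w_j|$. Neither gain depends on other blocks, and the algorithm ends only when all gains are at most $t$.

Hence the leader enters if its gain exceeds $t$, and the follower then enters if its gain exceeds $u=t$. For later use, we allow any $u\in[t,t/\kappa]$. The fitted coefficient is $\xi_j$ for a leader alone, and the coefficients are $w_1/\kappa,w_2/\kappa$ for a pair. Since $w_1^2-w_2^2=\xi_1^2-\xi_2^2$, the follower has the smaller $|w_j|$.

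*The radius $d_2$.* The complement of $C_2$ is the union of the square $\{\|\xi\|_\infty\le t\}$ and the strips $\{|w_j|\le\bar u\}$. The square is convex and invariant under $\iota$. So if $m_2$ is outside it, the nearest point is $t(1,\sigma)$. This gives $d_2$.

*The radius $d_1$.* The piece of $C_1$ with $x>0$ is the complement of the union of
$$\{x\le t\},\quad\{|w|\le u,\ x\le v\},\quad\{x\le|\xi_2|\},\quad\{|w|>\bar u\},\quad\{|w|>u,\ \kappa x-\rho w\le\kappa v\}.$$
The distances from $(s,0)$ to these sets give $d_1$. The nearer half of the last set is the wedge with $w>u$, whose vertex is $(v+\rho u/\kappa,u)$.

*The radius $d_0$.* By symmetry, let variable 1 lead, with $x>0$. The output is nonempty in two cases. The first is $x>\max(t,v)$ and $|w|\le u$, at distance $\max(t,v)$ from the origin. The second is $x>t$, $|w|>u$ and $\kappa x-\rho w>\kappa v$, at distance at least $e$.

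The minimizer defining $e$ has the form $(x,w)=(\max(t,\kappa\zeta),\max(u,\rho\zeta))$ for some $\zeta\ge0$. Thus $\kappa w\le x$, and variable 1 does lead at $(x,-w)$. So the second distance equals $e$. This proves (7).

**Part 2: The phase diagram of forward selection.** For $\sigma=1$, the second entry of $d_2$ is at least $s-t$ whenever $s>t$, so it imposes no condition. With $u=t$ and $v=0$, condition (9) becomes
$$t>1,\qquad s>t+A,\qquad s>A\sqrt{2/(1-\rho)},\qquad\kappa s>t+D.$$
For $\sigma=-1$ we also need $s>t/(1-\rho)+D/\sqrt{2(1-\rho)}$. Letting $t\downarrow1$ proves Theorem 5.

**Part 3: The phase diagram of forward backward selection.** Condition (9) forces $\max(t,v)>1$ and $\bar u>A$. Then (7) shows that $s$ must exceed $1+A$, $A\sqrt{2/(1-\rho)}$ and $(A+D)/\kappa$.

For sufficiency, it is enough to obtain $d_0\ge1$, $d_1\ge A$ and $d_2>D$. Multiplying $(s,t,v)$ by $1+\varepsilon$ then makes all three inequalities strict. We use $e\ge\sqrt2\,t$ and $\Psi_{\kappa/\rho}(\cdot,t)\ge t$.

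Let $\sigma=1$ or $\vartheta>1/2$, and let $s$ exceed the claimed value. Take $v=1$ and $t=\max(A,1/\sqrt2)$. Then $d_0\ge1$ and $d_1\ge A$. If $\vartheta\le1/2$, then $\bar u=\max(A,\kappa)$ and $\kappa s>A+D$. When $\kappa>A$, we also have $\kappa s>\kappa+A^2\ge\kappa+D$. So $d_2>D$. This proves the first formula of Theorem 6, and it implies (8) for $\vartheta>1/2$.

Now let $\sigma=-1$ and $\vartheta\le1/2$, and let $s$ exceed the right side of (8). Take $(t,v)=(t_*,v_*)$. Then $t\le\kappa v$ and $\bar u=\kappa v\ge A$. All the required inequalities are immediate except
$$\Psi_{\kappa/\rho}(x,t)\ge A,\qquad x:=s-v-\rho t/\kappa.$$
This is clear if $t\ge A$. Otherwise put $W=\sqrt{A^2-t^2}$ and $\omega=\sqrt{1-\rho}$. Since $t^2\ge1/2$, we have $W\le D/\sqrt2$. The first and last terms of (8), together with $v\le t(1+\rho/\kappa)$, give
$$x>A-\frac{\rho t}\kappa,\qquad x>\frac W\omega-\rho t\Big(\frac2\kappa-\frac1{1-\rho}\Big)=\frac W\omega-\frac{\rho t(3-5\rho)}{\kappa\omega(2\omega+\sqrt{1+\rho})}.\tag{17}$$

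If $\rho\ge3/5$, then $x>W/\kappa$. The last two branches of (5) both give $\Psi_{\kappa/\rho}(x,t)^2\ge t^2+\kappa^2x^2\ge A^2$.

If $\rho<3/5$, then $t>\rho A$. Hence $\Psi_{\kappa/\rho}(W,t)=A$, and it suffices to show $x\ge W$. The first inequality in (17) does so unless $A<W+\rho t/\kappa$, that is, unless $W>t(1-2\rho^2)/(2\rho\kappa)$. In that case we use the second inequality and two facts:

- $1/\omega-1=\rho/(\omega(1+\omega))$;
- $2\omega+\sqrt{1+\rho}\ge\frac32(1+\omega)$ on $[0,3/5]$, because the difference is concave in $\rho$ and nonnegative at both ends.

They give
$$x-W>\frac t{\kappa\omega(1+\omega)}\Big[\frac{1-2\rho^2}2-\frac{2\rho(3-5\rho)}3\Big]=\frac{t\,[3(1-2\rho)^2+2\rho^2]}{6\kappa\omega(1+\omega)}>0.$$
This proves Theorem 6. ∎

**Part 4: Proof of Proposition 1.** This version ranks a leader by the score $|\xi_j|$, and its follower by the score $\kappa|w_j|$. All leaders with score above $t$ enter. Let $M$ be the largest leader score not exceeding $t$, or zero if there is none.

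The algorithm stops when the top score is $M$, or is a follower's score of at most $\kappa t$. So each block follows the rule of Part 1 with $u=\max(t,M/\kappa)$. For a given block we may compute $M$ from the other blocks, since the block selects nothing if its own leader score is at most $t$. Then $M$ is independent of the block.

The function $J(\ell)$ is the minimum over $i$ of $i\vartheta$ plus the squared distance from $m_i$ to $\{\|\xi\|_\infty=\ell\}$. By the proof of Lemma A.1, a leader score falls in an interval $I$ with probability $L_pp^{-\inf_IJ}$, and this probability is at most $4p^{-\inf_IJ}$. The upper bound also covers the last variable when $p$ is odd.

By independence of the blocks and the definition of $\ell_0$, it follows that:

- $\mathbb P(M<\ell_0-\varepsilon)$ decays faster than any power of $p$;
- with probability bounded away from zero, no leader score lies in $(\ell_0,t]$;
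- consequently, $\mathbb P(M\in I)=L_pp^{-(\inf_IJ-1)_+}$ for $I=[\ell-\varepsilon,\ell+\varepsilon]\cap[0,t]$ and any $\ell\in[\ell_0,t]$.

Given $u$, the block is wrong with probability at most $4p^{-h(u)}$. The lower bound in Lemma A.1 is locally uniform in $u$, because a small change of $u$ alters the rule only in thin strips around $|w_j|=u$. Cover $[\ell_0,t]$ by finitely many such intervals $I$ and let $\varepsilon\to0$. Continuity of $J$ and $h$ gives the formula for $\tilde h$.

Since $J(\ell_0)\le1$, we have $\min_uh(u)\le\tilde h\le h(u_0)$, where $u_0=\max(t,\ell_0/\kappa)$. The arguments in Appendix A for odd $p$ and for $L(\vartheta)$ hold for every $u$, so they apply here.

Finally, let $v=0$, $\vartheta\le1/2$ and $\tilde h>1$. Then $h(u_0)>1$, so $t>1$. Hence $\ell_0\ge1$ and $u_0\ge1/\kappa$. The condition $d_2>D$ now gives $\kappa s>1/\kappa+D$. ∎
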